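# Dense error correction without a dual certificate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganesh, Wright, Li, Candès and Ma proved that Principal Component Pursuit recovers an incoherent matrix of rank $O(n/(\mu\log^2 n))$ when any fixed fraction $\rho<1$ of its entries is corrupted with random signs. We give a short proof that constructs no dual certificate. It rests on an elementary comparison inequality, checked one entry at a time. The same proof allows rank of order $(1-\rho)^2n/(\mu\log n)$, which is optimal up to an absolute constant when $\rho\ge1/2$.

## 1. Introduction

### Setting

We write $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_F$ for the spectral, nuclear and Frobenius norms. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise, and $\langle A,B\rangle=\operatorname{tr}A^\top B$.

Let $L_0\in\mathbb R^{n\times n}$ be a fixed matrix of rank $r\ge1$ with reduced singular value decomposition $U\Sigma V^\top$. We assume throughout that it is $\mu$-incoherent:

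$$
\max_i\|U^\top e_i\|^2\le\frac{\mu r}{n},\qquad
\max_j\|V^\top e_j\|^2\le\frac{\mu r}{n},\qquad
\|UV^\top\|_\infty\le\frac{\sqrt{\mu r}}{n}. \tag{1}
$$

Summing the first bound over $i$ shows that $\mu\ge1$.

Let $E$ be an $n\times n$ matrix with independent entries, equal to $1,-1,0$ with probabilities $\rho/2,\rho/2,1-\rho$. The error $S_0$ is any matrix with $\operatorname{sgn}S_0=E$. Principal Component Pursuit (PCP) [2, 3] is the program

$$
\text{minimize } \|L\|_*+\lambda\|S\|_1\quad\text{subject to}\quad L+S=L_0+S_0 .
$$

We say that PCP *succeeds* if $(L_0,S_0)$ is the unique minimizer for every $S_0$ with $\operatorname{sgn}S_0=E$. Otherwise it *fails*.

The main theorem of [1] is the following. It is asserted there for certain constants $C_1,C_2$ and a polynomially small failure probability. We prove it for all admissible constants.

**Theorem A.** *Fix $\rho\in(0,1)$, $C_1\in(0,4/5]$ and $C_2>0$. Suppose that*

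$$
\lambda=C_1\Big(4\sqrt{1-\rho}+\frac94\Big)^{-1}\sqrt{\frac{1-\rho}{\rho n}},
\qquad r<\frac{C_2\,n}{\mu\log^2n}.
$$

*If $n\ge n_0(\rho,C_1,C_2)$, then PCP succeeds with probability at least $1-n^{-10}$.*

### Previous results and proofs

The proof in [1] adapts that of Candès, Li, Ma and Wright [2], who treated small $\rho$. It has four components:

1. an optimality criterion for inexact dual certificates;
2. operator concentration for random sampling on the tangent space at $L_0$;
3. Gross's golfing scheme [4], with about $2\log n$ rounds, for one part of the certificate;
4. a Neumann series for the other part, bounded in two norms, one of them by a net argument.

Chen, Jalali, Sanghavi and Caramanis [5, Theorem 2] use golfing for both parts, which requires handling the dependence between $E$ and the golfing batches. They allow missing entries and let $\rho$ depend on $n$. With all entries observed, their condition is $\mu r\le c(1-\rho)^2n/\log^6n$. Li [6] also uses golfing, and obtains the factor $\log^2n$ with missing entries and a small constant corruption rate.

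For matrix completion without corruptions, the second logarithm was recently removed by Hariri [7] and by Yan et al. [8]. Both use high-moment estimates for dual certificates, and neither needs the third condition in (1).

### What is new

Our proof uses none of the components 1–4. It quotes only Hoeffding's inequality and the standard bound on $\|E\|$, both of which [1] also quotes. It gives the following stronger result.

**Theorem B.** *PCP succeeds with probability at least $1-n^{-10}$ in each of the following cases.*

*(a) The numbers $\rho\in(0,1)$ and $\kappa\in(0,1/2)$ are fixed, $n\ge n_0(\rho,\kappa)$, and, for a suitable $c(\rho,\kappa)>0$,*

$$
\lambda=\frac{\kappa}{\sqrt{\rho n}},\qquad \mu r\le c(\rho,\kappa)\,\frac{n}{\log n}.
$$

*(b) The dimension $n$ exceeds an absolute constant, $\rho\in[0,1)$ may depend on $n$, and*

$$
\lambda=\frac1{5\sqrt n},\qquad \mu r\le\frac{(1-\rho)^2\,n}{2000\log n}.
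$$

Part (a) contains Theorem A. The weight in Theorem A has $\kappa<C_1/4\le1/5$, and $C_2n/\log^2n\le cn/\log n$ for large $n$. To my knowledge, the rank bounds with a single logarithm are new for PCP under (1).

Sections 2 and 3 contain the whole proof. Section 4, which the proof does not use, shows that the rank bounds are sharp and treats fixed signs.

**The idea.** To first order, the $\ell_1$ term penalizes a perturbation $H$ by $|H_{ij}|$ only on the random set of clean entries. Lemma 1 replaces this random penalty by the deterministic penalty $\eta\|H\|_1$ on all entries. What remains is linear in $E$, and norm duality bounds it for all $H$ at once.

Lemma 1 is a variant of the Ledoux–Talagrand contraction principle [9, Theorem 4.12]. Its coordinatewise method of proof comes from there; see also [10]. Contraction is a standard tool for error rates in noisy low-rank estimation, for example in [11, 12]. Here it gives exact recovery.

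### The two quoted facts

**Hoeffding's inequality** [13]. If $\xi_k\in[-1,1]$ are independent and centered, then

$$
\mathbb P\Big\{\Big|\sum_kc_k\xi_k\Big|>t\Big\}\le2\exp\Big(-\frac{t^2}{2\sum_kc_k^2}\Big). \tag{2}
$$

**The norm of an i.i.d. matrix.** For every $\delta>0$ there is $c_\delta>0$ such that, for all $n$ and $\rho$,

$$
\mathbb P\big\{\|E\|>(2\sqrt\rho+\delta)\sqrt n\big\}\le2n\,e^{-c_\delta n}. \tag{3}
$$

A convenient source for this form of the classical bound is [14, Corollary 3.12]. Applied to $\begin{pmatrix}0&E\\E^\top&0\end{pmatrix}$, it gives $\mathbb P\{\|E\|\ge2(1+\varepsilon)\sqrt{\rho n}+t\}\le2ne^{-t^2/C_\varepsilon}$ for $0<\varepsilon\le1/2$ and $t\ge0$. Take $\varepsilon=\min(\delta/4,1/2)$ and $t=\delta\sqrt n/2$. For Theorem A alone, the cruder bound $\|E\|\le4\sqrt{\rho n}$ quoted in [1] is enough.

## 2. A comparison inequality

Fix $0<\eta\le(1-\rho)/2$. For $s\in\{-1,0,1\}$ and $h\in\mathbb R$, put

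$$
\varphi_s(h)=\begin{cases}sh,&s=\pm1,\\-|h|,&s=0,\end{cases}
\qquad\qquad
\psi_s(h)=(1+\eta)sh-\eta|h| .
$$

**Lemma 1.** *Let $K\subset\mathbb R^{n\times n}$ be nonempty and compact, and let $a:K\to\mathbb R$ be continuous. Then*

$$
\mathbb E\max_{H\in K}\Big[a(H)+\sum_{i,j}\varphi_{E_{ij}}(H_{ij})\Big]
\le
\mathbb E\max_{H\in K}\Big[a(H)+(1+\eta)\langle E,H\rangle-\eta\|H\|_1\Big].
$$

*Proof.* The right side is the left side with every $\varphi$ replaced by $\psi$. We make the replacement one entry at a time. At entry $(i,j)$, condition on all other entries of $E$ and absorb their summands into $a$. Set

$$
A_s=\max_{H\in K}\,[a(H)+\varphi_s(H_{ij})],\qquad
B_s=\max_{H\in K}\,[a(H)+\psi_s(H_{ij})].
$$

We must show that $\mathbb E[A_{E_{ij}}-B_{E_{ij}}]\le0$.

Since $\psi_0\ge\varphi_0$, the gain $d=B_0-A_0$ at a clean entry is nonnegative. We claim that it controls the loss at a corrupted entry:

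$$
A_s-B_s\le\frac{2\eta}{1-\eta}\,d\qquad(s=\pm1). \tag{4}
$$

Let $H$ attain $A_s$, and write $h=H_{ij}$. If $sh\ge0$, then $\psi_s(h)=\varphi_s(h)$, so $B_s\ge A_s$ and (4) holds. If $sh<0$, then $A_s=a(H)-|h|$. Evaluating at this same $H$ gives

$$
B_s\ge A_s-2\eta|h|,\qquad B_0\ge A_s+(1-\eta)|h| .
$$

Also $A_s\ge A_0$, because $\varphi_s\ge\varphi_0$. So the second inequality gives $|h|\le d/(1-\eta)$, and then the first gives (4).

Averaging over $E_{ij}$,

$$
\mathbb E[A_{E_{ij}}-B_{E_{ij}}]\le\Big(\frac{2\eta\rho}{1-\eta}-(1-\rho)\Big)d\le0,
$$

because $\rho\le1-\eta$ and $2\eta\le1-\rho$. ∎

## 3. Proof of the theorems

**Proposition 2.** *If $0<\eta\le(1-\rho)/2$ and $\sqrt{\mu r}/n\le\lambda\eta/4$, then*

$$
\mathbb P\{\text{PCP fails}\}\le\frac5\eta\left[\mathbb P\big\{(1+\eta)\lambda\|E\|>1\big\}
+2n^2\exp\Big(-\frac{\eta^2n}{36\mu r}\Big)\right]. \tag{5}
$$

*Proof.* Define two complementary orthogonal projections on $\mathbb R^{n\times n}$ by

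$$
\mathcal QH=(I-UU^\top)H(I-VV^\top),\qquad \mathcal PH=H-\mathcal QH .
$$

**Step 1: failure makes a maximum large.** For every $H$ we have the subgradient inequalities

$$
\|L_0+H\|_*\ge\|L_0\|_*+\langle UV^\top,H\rangle+\|\mathcal QH\|_*,
$$

$$
\|S_0-H\|_1\ge\|S_0\|_1-\sum_{i,j}\varphi_{E_{ij}}(H_{ij}).
$$

The second holds entry by entry. For the first, take a reduced singular value decomposition $\mathcal QH=U_1\Sigma_1V_1^\top$ and pair $L_0+H$ with $UV^\top+U_1V_1^\top$, which has spectral norm one.

If PCP fails, then for some $S_0$ and some $H\ne0$ the pair $(L_0+H,S_0-H)$ costs no more than $(L_0,S_0)$. Since $\|UV^\top\|_\infty\le\lambda\eta/4$, the two inequalities give

$$
\sum_{i,j}\varphi_{E_{ij}}(H_{ij})-\frac1\lambda\|\mathcal QH\|_*\ge-\frac\eta4\|H\|_1 . \tag{6}
$$

Both sides are positively homogeneous, so (6) also holds for some $H$ with $\|H\|_1=1$. Define

$$
X=\max_{\|H\|_1\le1}\Big[\frac\eta2\|H\|_1-\frac1\lambda\|\mathcal QH\|_*+\sum_{i,j}\varphi_{E_{ij}}(H_{ij})\Big].
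$$

Then $X\ge0$ always (take $H=0$), and $X\ge\eta/4$ when PCP fails.

**Step 2: compare.** By Markov's inequality and Lemma 1,

$$
\mathbb P\{\text{PCP fails}\}\le\mathbb P\{X\ge\eta/4\}\le\frac4\eta\,\mathbb EX\le\frac4\eta\,\mathbb EY, \tag{7}
$$

where

$$
Y=\max_{\|H\|_1\le1}\Big[(1+\eta)\langle E,H\rangle-\frac\eta2\|H\|_1-\frac1\lambda\|\mathcal QH\|_*\Big].
$$

**Step 3: $Y$ is bounded and is usually zero.** Since $\|E\|_\infty\le1$ and $\eta\le1/2$, we always have $Y\le1+\eta/2\le5/4$. Moreover,

$$
\langle E,H\rangle=\langle\mathcal PE,H\rangle+\langle E,\mathcal QH\rangle
\le\|\mathcal PE\|_\infty\|H\|_1+\|E\|\,\|\mathcal QH\|_* .
$$

So $Y=0$ whenever $(1+\eta)\lambda\|E\|\le1$ and $\|\mathcal PE\|_\infty\le\eta/3$. Hence

$$
\mathbb EY\le\frac54\Big[\mathbb P\{(1+\eta)\lambda\|E\|>1\}+\mathbb P\{\|\mathcal PE\|_\infty>\eta/3\}\Big]. \tag{8}
$$

Finally, $(\mathcal PE)_{ij}=\langle E,\mathcal P(e_ie_j^\top)\rangle$, and by (1),

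$$
\|\mathcal P(e_ie_j^\top)\|_F^2=1-\big(1-\|U^\top e_i\|^2\big)\big(1-\|V^\top e_j\|^2\big)\le\frac{2\mu r}n .
$$

By (2) and a union bound over the entries, the last probability in (8) is at most $2n^2\exp(-\eta^2n/(36\mu r))$. Together with (7), this proves (5). ∎

**Proof of Theorem B, and hence of Theorem A.** In case (a), fix $\eta\in(0,(1-\rho)/2]$ with $\kappa(1+\eta)<1/2$, and let $c(\rho,\kappa)=\eta^2/500$. In case (b), let $\eta=(1-\rho)/2$. In both cases,

$$
1\le\mu r\le\frac{\eta^2n}{500\log n}. \tag{9}
$$

Since $\lambda\sqrt n$ is a positive constant, (9) gives $\sqrt{\mu r}/n\le\lambda\eta/4$ for large $n$. So Proposition 2 applies.

The event $(1+\eta)\lambda\|E\|>1$ forces $\|E\|>(2\sqrt\rho+\delta)\sqrt n$ for a fixed $\delta>0$. In case (a) this follows from $\kappa(1+\eta)<1/2$, and in case (b) we can take $\delta=1$. By (3), the event has probability at most $n^{-11}$ for large $n$.

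By (9), the second term in the bracket of (5) is at most $2n^{2-500/36}\le2n^{-11}$, and $1/\eta\le\sqrt n$. The failure probability is therefore at most $15n^{-21/2}$, which is at most $n^{-10}$ for large $n$. ∎

## 4. Two complements

### The rank bounds are sharp

We use a localized singular vector, in the spirit of the matrix completion lower bound of Candès and Tao [15].

**Proposition 3.** *Let $\rho\in(0,1)$ and $p=1-\rho$. Let $k$ be an even integer with $2\le k\le n$ and $(1-p^2)^k\ge n^{-1/2}$. Let $L_0$ have ones in its first $k$ rows and zeros elsewhere, so that (1) holds with $r=1$ and $\mu=n/k$. With probability at least $1-\exp(-n^{1/4}/2)$, PCP fails for every $\lambda>0$.*

*Proof.* Call a column of $E$ *balanced* if exactly half of its first $k$ entries equal $-1$. Each entry equals $-1$ with probability $(1-p)/2$. So a column is balanced with probability

$$
\binom k{k/2}2^{-k}(1-p^2)^{k/2}\ge\frac{n^{-1/4}}{\sqrt{2k}}\ge\frac12n^{-3/4}.
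$$

The columns are independent, so some column is balanced with probability at least $1-\exp(-n^{1/4}/2)$.

In the first $k$ entries of that column, subtract a small $t>0$ from $L_0$ and add it to $S_0$. Half of these entries of $S_0$ decrease in absolute value by $t$, and the other half increase by $t$. Thus the $\ell_1$ norm is unchanged. The low-rank part still has rank one, and its nuclear norm drops from $\sqrt{kn}$ to $\sqrt{k(n-1+(1-t)^2)}$. So $(L_0,S_0)$ is not a minimizer. ∎

For fixed $\rho$ we may take $k$ proportional to $\log n$. Hence the order $n/\log n$ for $\mu r$ in Theorem B(a) cannot be improved.

Now let $\rho\ge1/2$ and $n\ge8$. Assume $p^2\ge(\log n)/(4n)$, since otherwise Theorem B(b) is vacuous. As $1-p^2\ge e^{-2p^2}$, we may take $k$ to be the largest even integer not exceeding $(\log n)/(4p^2)$. Then $\mu r\le8(1-\rho)^2n/\log n$. So Theorem B(b) becomes false if $1/2000$ is replaced by $8$, whatever weight $\lambda$ is used.

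### Fixed signs

The proof also gives the main theorem of [2], in its square Bernoulli form, with one logarithm fewer. The coupling below is the derandomization device of [2].

**Corollary 4.** *Fix $\rho_0\in(0,1/8)$. Let $G\in\{\pm1\}^{n\times n}$ be deterministic. Suppose that each entry of $S_0$ is nonzero independently with probability $\rho_0$, and that the nonzero entries have the signs prescribed by $G$. There are $c>0$ and $n_0$, depending only on $\rho_0$, with the following property. If $n\ge n_0$ and $\mu r\le cn/\log n$, then PCP with $\lambda=n^{-1/2}$ has unique minimizer $(L_0,S_0)$ with probability at least $1-n^{-10}$.*

*Proof.* Draw $E$ with $\rho=2\rho_0$. Let $E'_{ij}=E_{ij}$ if $E_{ij}=G_{ij}$, and $E'_{ij}=0$ otherwise. Then $E'$ has the law of $\operatorname{sgn}S_0$.

Since $\varphi_{E'_{ij}}\le\varphi_{E_{ij}}$, inequality (6) for $E'$ implies (6) for $E$. So failure for $E'$ forces $X\ge\eta/4$. The proof of Theorem B(a), with $\kappa=\sqrt{2\rho_0}<1/2$, bounds the probability of this event by $n^{-10}$. ∎
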